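\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{df}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}{Theorem}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\bd}{\partial}
\newcommand{\R}{{\bf R}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\inte}{\operatorname{int}}

\begin{document}
\title{On maps of surfaces into 3-manifolds with zero-dimensional singular set}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that every map of a closed surface into a 3-manifold whose singular
set is 0-dimensional is a uniform limit of embeddings. This settles
Repov\v{s}'s conjecture in dimension three.
\end{abstract}

\vspace{0.3cm}
{\em Mathematics Subject Classification} (2020): 57M30, 57N35, 57K30.

\vspace{0.3cm}
{\em Keywords and phrases}: singular set, near-embedding, Dehn's lemma,
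wild graph, light map separation property.

\section{Introduction}
The {\em singular set} of a map $f$ is
$S(f)=\{x : f^{-1}(f(x))\neq\{x\}\}$. How small must it be if $f$ is to be
approximable by embeddings? For surfaces in 3-manifolds the strongest
published answer known to us is that of \cite{Br}.

\begin{theo}
(M.V. Brahm)
A map $f$ of a closed surface into a closed 3-manifold is a near-embedding
if the closure of $S(f)$ is 0-dimensional.
\end{theo}

\noindent {\bf Note}: A {\em near-embedding} is a uniform limit of topological
embeddings. Dimension means topological dimension.

In the mid 1980's Repov\v{s} conjectured that a map $M^{n-1}\to M^n$ of closed
manifolds, $n\geq 3$, is a near-embedding as soon as $S(f)$ itself is
0-dimensional \cite[Conjecture 1.1]{RRZZ}. The case $n=3$ is tied to the
recognition problem for 3-manifolds through the light map separation
properties of Daverman and Repov\v{s}; see \cite[Conjecture 5.4]{DR} and
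\cite{Re}. Its history is given in \cite{RRZZ}, including an early special
case due to Anderson and the connection with a conjecture of Bing. The
hypothesis of the conjecture is much weaker than that of Theorem 1.1. For
instance, a 0-dimensional singular set can be dense, and the map can fail to be
injective on every nonempty open set \cite{RRZZ}. We prove the conjecture for
$n=3$.

\begin{theo}
Every map $f$ of a closed surface into a 3-manifold with $\dim S(f)\leq 0$ is a
near-embedding.
\end{theo}

\begin{rem}{\rm
By Bing's approximation theorem \cite{Bi} the embeddings can be taken to have
polyhedral image. The bound on the dimension is sharp: a generic immersion with
a double curve has a 1-dimensional singular set, and every nearby map has double
points. We make no claim about the conjecture for $n\geq 4$.}
\end{rem}

The map $f$ embeds a fine grid, possibly wildly. We first make $f$ polyhedral
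and nonsingular along a curve just inside each square of the grid. The tower
construction, in the form given by Shapiro and Whitehead \cite{SW}, then
produces an embedded surface bounded by these curves and lying close to the
image of the grid. This surface may have long fingers which run along the grid,
and in the last step we cut them off.

Some of the methods are borrowed. We compress the boundary of a neighborhood in
the complement of a fixed closed set, as in the end reductions of Brin and
Thickstun \cite{BT}. We study intersections through lifts to the universal
covering, as Freedman, Hass and Scott do in \cite{FHS}. Cutting a surface off on
the faces of a triangulation is familiar from normal surface theory and from
\cite{Bi}.

\vspace{0.3cm}
\noindent {\bf Conventions}: Manifolds are separable and metrizable. They need
not be connected or orientable. The ambient 3-manifold $M$ has no boundary and
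carries a fixed PL structure. A map is {\em proper} if preimages of compacta are
compact. A metric is {\em proper} if it induces the given topology and its
closed bounded sets are compact. A surface $G$ in a 3-manifold $N$ is {\em neat}
if it is polyhedral and $G\cap\bd N=\bd G$.

\section{Statement of results}
Most of the work concerns maps of planes, for which we introduce some
terminology.

\begin{df}{\rm
A {\em planar map} is a proper map $f:F\to M$ with $\dim S(f)\leq 0$, where $F$
is a countable disjoint union of planes.}
\end{df}

\begin{df}{\rm
{\em Adapted coordinates} for a planar map are identifications of the components
of $F$ with $\R^2$ under which no point of $S(f)$ has a dyadic rational
coordinate. A {\em square} is a closed square with sides parallel to the axes
and with dyadic vertices. A {\em unit square} is a square of side 1 with integer
vertices.}
\end{df}

\begin{df}\label{rough}{\rm
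Let $f$ be a planar map and $d$ a proper metric on $M$. A proper embedding
$h:F\to M$ with polyhedral image is a {\em rough approximation} to $f$ for $d$
if:
\begin{enumerate}
\item $M$ has a triangulation, with simplices of diameter less than 1, such that
$d(h(x),f(x))<1$ whenever $h(x)$ lies in the 1-skeleton;
\item each component of $\{x: d(h(x),f(x))>1\}$ has $f$-image of diameter at
most 1.
\end{enumerate}}
\end{df}

\begin{rem}\label{basic}{\rm
\begin{enumerate}
\item Let $S$ be a $\sigma$-compact subset of a surface with $\dim S\leq 0$, and
let $Y$ be a countable union of PL arcs. An arbitrarily small homeomorphism of
the surface moves $Y$ off $S$.
\item Given a planar map $f$ and an open cover of $M$, there are adapted
coordinates in which $f$ sends each unit square into a member of the cover.
\item Given an open cover of $M$, there is a proper metric for which each set of
diameter at most 1 lies in a member of the cover.
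\end{enumerate}}
\end{rem}
{\em Proof of 1:} It is classical that a compact 0-dimensional subset of a
surface is covered by the interiors of finitely many disjoint discs of
arbitrarily small size. Hence a small homeomorphism with compact support moves a
given arc off such a set. Write $S$ as a countable union of compacta and treat
the pairs (arc, compactum) in turn. If the successive moves decrease fast enough,
their compositions converge to a homeomorphism which keeps each pair apart.

{\em Proof of 2:} The singular set of a proper map is $\sigma$-compact. Indeed,
the points which share their image with a point at distance at least $1/n$ form
a closed set. Reparametrize each plane by $x\mapsto\psi(\|x\|)x/\|x\|$, where
$\psi$ is a homeomorphism of $[0,\infty)$. If $\psi$ grows slowly enough, every
set of diameter at most 4 is then sent by $f$ into a member of the cover. Now
apply (1) to the dyadic lines, moving points less than 1.

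{\em Proof of 3:} There is a compatible metric with the required property
\cite[IX.9]{Du}. Add any proper metric to it. $\Box$

\vspace{0.3cm}
We shall prove Theorem 1.2 in a relative form.

\begin{theo}\label{main}
Let $P$ be a compact metric space and $P_0$ a closed subset such that $P-P_0$ is
a surface without boundary. Let $f:P\to M$ be a map into a 3-manifold with
$S(f)\cap P_0=\emptyset$ and $\dim S(f)\leq 0$. Then $f$ is a uniform limit of
embeddings $P\to M$ which agree with $f$ on $P_0$.
\end{theo}

\begin{rem}{\rm
\begin{enumerate}
\item Theorem 1.2 is the case $P_0=\emptyset$.
\item Let $P$ be a finite disjoint union of discs and $P_0=\bd P$. Then singular
discs whose joint singular set is 0-dimensional and misses the boundaries can be
made disjoint by small moves fixing the boundaries. This is the conclusion
required by the light map separation properties of \cite{DR}. No assumption is
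needed on the dimension of the intersections of the images, and the new discs
are embedded.
\item For one disc we obtain a version of Dehn's lemma in which the boundary may
be wild and the singularities may accumulate on it. Compare \cite{Hen}.
\end{enumerate}}
\end{rem}

The theorem rests on three propositions, of which the first is used to prove the
second.

\begin{prop}\label{tame}
Let $f:F\to M$ be a planar map with adapted coordinates. Let $J$ be the boundary
of a square and $U$ an orientable open neighborhood of $f(J)$. There are a map
$f':F\to M$ and a PL solid torus $V\subset U$ such that:
\begin{enumerate}
\item $f'=f$ outside a compact subset of $f^{-1}(U)-J$, and
$f'(f^{-1}(U))\subset U$;
\item $f'^{-1}(V)$ is an annulus, which $f'$ embeds as a neat annulus in $V$;
\item this annulus lies in an annular neighborhood of $J$ in $f^{-1}(U)$, as
thin as we please, and is essential there.
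\end{enumerate}
\end{prop}

\begin{prop}\label{exist}
A planar map has a rough approximation for every proper metric.
\end{prop}

\begin{prop}\label{finger}
Suppose that the planar map $f:F\to M$ has a rough approximation for every
proper metric. Then for every proper metric $d$ there is an embedding $h:F\to M$
with $d(h(x),f(x))<1$ for all $x$.
\end{prop}

{\em Proof of Theorem \ref{main} from the Propositions:}
Fix a metric $d_0$ on $M$ and $\varepsilon>0$. By Remark \ref{basic}(1), $P-P_0$
has a triangulation whose 1-skeleton misses $S(f)$. Let $P_1$ be the union of
$P_0$ and this skeleton. It is compact, $f$ is injective on it, and
$f^{-1}(f(P_1))=P_1$. So $f$ restricts to a planar map from $F=P-P_1$ to
$M'=M-f(P_1)$.

Put $\delta(z)=\min\{\varepsilon,d_0(z,f(P_1))\}$. Apply Remark \ref{basic}(3)
to the cover of $M'$ by the $d_0$-balls with center $z\in M'$ and radius
$\delta(z)/4$. Since $\delta$ is 1-Lipschitz, Propositions \ref{exist} and
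\ref{finger} give an embedding $h:F\to M'$ with
$d_0(h(x),f(x))<\delta(f(x))$. Extend $h$ by $f$ on $P_1$. The extension is
continuous, injective and $\varepsilon$-close to $f$. It is an embedding because
$P$ is compact. $\Box$

\section{Proof of Proposition \ref{tame}}
Let $W\subset M$ be open and orientable. Let $T\subset W$ be a closed orientable
PL surface whose components are $\pi_1$-injective in $W$, and give each
component a metric of constant curvature. Let $p:\widetilde W\to W$ be the
disjoint union of the universal coverings of the components of $W$. We call the
components of $p^{-1}(T)$ {\em walls}, and the closures of the components of
$\widetilde W-p^{-1}(T)$ {\em chambers}. Walls and chambers are simply
connected. In each component of $\widetilde W$ they are the edges and the
vertices of a tree.

\begin{lemma}\label{cross}
Let $C_1,C_2\subset f^{-1}(W)$ be compact annuli which are equal or disjoint.
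For $i=1,2$ let $f_i:\widetilde C_i\to\widetilde W$ be a lift of $f|_{C_i}$ to
the universal covering strip. Let $t_i$ be the covering transformation which
corresponds under $f_i$ to a generator of $\pi_1(C_i)$, and assume that it has
infinite order. Suppose that a wall $\Pi$ satisfies the following for $i=1,2$:
\begin{enumerate}
\item $\Pi$ separates the $f_i$-images of the two boundary lines of
$\widetilde C_i$;
\item $\Pi$ is $t_i$-invariant and contains a $t_i$-invariant geodesic line
$\alpha_i$.
\end{enumerate}
Then $\alpha_1$ and $\alpha_2$ are equal or disjoint.
\end{lemma}
{\it Proof:} Suppose that they cross. The wall $\Pi$ is a Euclidean or
hyperbolic plane on which $t_i$ acts as a translation along $\alpha_i$. Hence
$\langle t_1\rangle\cap\langle t_2\rangle=1$. Consider
\[
\Omega=\{(u,v)\in\widetilde C_1\times\widetilde C_2 : f_1(u)=f_2(v)\}.
\]

This set is compact. To see this, take compact fundamental domains in the two
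strips, and compact neighborhoods $N_1,N_2$ of their images. The transformations
$t_2^{-b}t_1^a$ are pairwise distinct, so $t_1^aN_1$ meets $t_2^bN_2$ for only
finitely many pairs $(a,b)$. The same argument confines the coincidence sets of
all sufficiently close equivariant approximations of $f_1,f_2$ to one compactum.
Consequently these sets lie in any given neighborhood of $\Omega$ once the
approximations are close enough.

The set $\Omega$ is also totally disconnected. If $(u,v)\in\Omega$, then the
projections of $u$ and $v$ to $F$ have the same $f$-image. If these projections
were equal, then $C_1=C_2$, and $f_1,f_2$ would differ by a covering
transformation of the strip. This would give $t_1=t_2^{\pm1}$. So they are
distinct, and both lie in $S(f)$. Thus $\Omega$ lies in a product of two sets of
dimension at most 0.

It follows that $\Omega$ is a disjoint union of compacta $\Omega'$ and
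$\Omega''$ with the following properties. The first contains all pairs with
$f_1(u)\in\Pi$. The second contains all pairs in which $u$ or $v$ is a boundary
point. Approximate $f|_{C_1}$ and $f|_{C_2}$, independently, by maps in general
position with respect to each other and to $T$. Let $g_1,g_2$ be their lifts
near $f_1,f_2$. We compute in two ways the parity of the number of pairs $(u,v)$
with
\[
g_1(u)=g_2(v)\in\Pi.
\]

No such pair is near $\Omega''$. The part of the coincidence set of $g_1,g_2$
near $\Omega'$ is a closed 1-manifold. It crosses the separating surface $\Pi$
an even number of times. So the number is even.

On the other hand, the restriction of $g_i$ to $g_i^{-1}(\Pi)$ is a locally
finite 1-cycle $z_i$ mod 2 in $\Pi$, and we are counting the intersections of
$z_1$ with $z_2$. By (1), the image of $g_i^{-1}(\Pi)$ in $C_i$ is homologous
mod 2 to the core of $C_i$. Therefore $z_i/\langle t_i\rangle$ is homologous mod
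2 to $\alpha_i/\langle t_i\rangle$ in the open annulus
$\Pi/\langle t_i\rangle$. On lifting, we see that $z_i$ is homologous to
$\alpha_i$ by a locally finite chain in a bounded neighborhood of $\alpha_i$.
Bounded neighborhoods of the two crossing lines have bounded intersection. So
$z_1\cdot z_2=\alpha_1\cdot\alpha_2=1$ mod 2, and the number is odd. This is a
contradiction. $\Box$

\vspace{0.3cm}
{\it Proof of Proposition \ref{tame}:} The set $f(J)$ is a topological circle.
After shrinking $U$ we have a retraction $r:U\to f(J)$. Choose a thin closed
annulus $A\subset f^{-1}(U)$ with core $J$ which is a union of squares of the
lattice $2^{-n}\Z^2$. Among the squares of the lattices $2^{-m}\Z^2$, $m\geq n$,
consider the maximal ones contained in $f^{-1}(U)-\inte A$. They cover this set
and have disjoint interiors. Call their interiors {\em tiles}. Let $H$ be the
complement in $F$ of $\inte A$ and of the tiles. Then $H$ and $f(H)$ are closed,
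and $H\cap f^{-1}(U)$ misses $S(f)$. Hence $U-f(H)$ is an open neighborhood of
$f(J)$, and
\[
W=U-f(H)-f(J)
\]
is an open set whose preimage is exactly the union of the tiles and of
$\inte A-J$.

Take a compact PL 3-manifold $N\subset U-f(H)$ with $f(J)\subset\inte N$.
Compress $\bd N$ in $W$ as long as possible. Each compression adds a 2-handle to
$N$ or removes a 1-handle, and preserves the properties just stated. By the loop
theorem \cite{He}, we end with a surface $T=\bd N$ whose components are
$\pi_1$-injective in $W$. We use walls and chambers for this $T$.

The set $f^{-1}(T)$ is compact and meets only finitely many tiles. In each of
these choose a compact disc whose interior contains the part of $f^{-1}(T)$ in
that tile. The image of its boundary lifts to a loop in the interior of a
chamber, where it is null-homotopic. So we can redefine $f$ on the disc, with
values in $W-T$.

In the two components of $\inte A-J$ choose essential compact annuli whose
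interiors contain $f^{-1}(T)\cap A$. Let $C$ be either of them. One boundary
circle of $C$ is mapped into $\inte N$, and the other is mapped outside $N$.
Choose a lift of $f|_C$ to the covering strip, with corresponding covering
transformation $t$. The homomorphism induced by $r$ sends $t$ to a generator of
$\pi_1(f(J))=\Z$. So $t$ has infinite order and is not a proper power. The two
boundary lines go to distinct $t$-invariant chambers. Let
\[
Y_0,\ \Pi_1,\ Y_1,\ \ldots,\ \Pi_m,\ Y_m\qquad(m\geq1)
\]
be the chambers and walls along the arc joining them in the tree. All of them
are $t$-invariant. Choose a $t$-invariant geodesic line in each $\Pi_l$.

Doing this for both annuli gives finitely many closed geodesics in $T$, none of
which represents a proper power. A crossing of two of them, or of one with
itself, would lift to a crossing forbidden by Lemma \ref{cross}. So they are
simple, and any two are equal or disjoint. Since $T$ is orientable, we can
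replace equal ones by disjoint parallel copies. We obtain pairwise disjoint
simple closed curves, which we take to be PL.

Each $Y_l/\langle t\rangle$ has fundamental group $\langle t\rangle$, so any two
loops in it representing $t$ are freely homotopic. Divide $C$ into $m+1$
subannuli by parallel core circles. We can now redefine $f$ on $C$, relative to
$\bd C$, in the following way. The $l$-th circle is mapped homeomorphically onto
the simple closed curve obtained from $\Pi_l$. The interiors of the subannuli
are mapped into the sets $p(\inte Y_l)\subset W-T$.

The resulting map $f'$ embeds $f'^{-1}(T)$, which is a nonempty union of
essential circles in $A$. We may take $f'$ to be a product near these circles
with respect to a PL bicollar of $T$. Let $V$ be a thin regular neighborhood of
the image of one of them. $\Box$

\section{Proof of Proposition \ref{exist}}
\begin{lemma}\label{metric}
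Let $f$ be a planar map and $d$ a proper metric on $M$. There is a proper metric
$d'\geq 100d$ such that every simple closed curve $c\subset F$ with
$\diam_{d'}f(c)\leq100$ bounds a disc $Q$ with $\diam_d f(Q)\leq 1/10$.
\end{lemma}
{\it Proof:} Each fiber $f^{-1}(z)$ is compact and of dimension at most 0. So it
is covered by the interiors of finitely many disjoint discs whose $f$-images
have $d$-diameter at most $1/10$. Since $f$ is proper, these discs cover the
preimage of a neighborhood of $z$. Apply Remark \ref{basic}(3) to these
neighborhoods to get a metric $d_1$, and put $d'=100(d+d_1)$. $\Box$

\begin{lemma}\label{skeleton}
Let $X\subset M$ be a closed subset homeomorphic to a locally finite graph. Then
$M$ has arbitrarily fine triangulations whose 1-skeleta miss $X$.
\end{lemma}
{\it Proof:} Start with a very fine triangulation, and move its vertices off the
nowhere dense set $X$. Around each edge $e$ take a thin PL ball which is the
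join of $e$ with a circle. Choose these balls to meet only at vertices. The ball
around $e$ contains uncountably many triangles with side $e$ and with disjoint
interiors. Every family of disjoint arcs in $X$ is countable. So the interior of
one of these triangles meets $X$ in a set containing no arc. This set is
relatively closed and totally disconnected, and hence does not separate the open
triangle. We can therefore join the ends of $e$ through the open triangle by a
PL arc missing $X$. A PL homeomorphism supported in the ball carries $e$ to this
arc. $\Box$

\begin{lemma}\label{cap}
Let $\Delta$ be a locally finite disjoint union of PL discs in a 3-manifold. Let
$G$ be a polyhedral surface which is a closed subset. Suppose that each
component of $G\cap\Delta$ missing $\bd\Delta$ is a boundary circle $c$ of $G$,
along which $G$ meets $\Delta$ transversally. Let $\Delta_c\subset\Delta$ be the
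disc bounded by $c$. After removing thin collars of these circles from $G$, we
can cap them off by disjoint discs so as to obtain an embedded surface. The caps
miss $\Delta$, and the cap for $c$ is arbitrarily close to $\Delta_c$.
\end{lemma}
{\it Proof:} A small regular neighborhood $\Delta_0$ of $\bigcup\Delta_c$ in
$\Delta$ misses the other components of $G\cap\Delta$. In a thin product
neighborhood $\Delta_0\times[-1,1]$, the surface $G$ consists of annuli
$c\times[0,1]$ and $c\times[-1,0]$. Choose small numbers $s_c>0$ with
$s_c>s_{c'}$ whenever $\Delta_c\subset\inte\Delta_{c'}$. Replace
$c\times[0,s_c]$ by $\Delta_c\times\{s_c\}$, and proceed symmetrically on the
negative side. $\Box$

\vspace{0.3cm}
One case will occur several times. Suppose that the components of $G$ are
compact with nonempty boundary, and that $G\cap\Delta$ consists of interior
circles, each of which bounds a disc in $G$. Remove the interiors of the maximal
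such discs and apply the lemma. We obtain a surface which is homeomorphic to
$G$, has the same boundary, and misses $\Delta$. We say that $G$ has been
{\em cut off on} $\Delta$.

The next lemma is the extension of Dehn's lemma due to Shapiro and Whitehead
\cite{SW}; see also \cite{Wa}.

\begin{lemma}\label{sw}
Let $N$ be an orientable 3-manifold, $Q$ a compact connected planar surface, and
$g:(Q,\bd Q)\to(N,\bd N)$ a map which embeds $\bd Q$ with polyhedral image. Then
some nonempty subfamily of the curves of $g(\bd Q)$ bounds a neat compact
connected planar surface in $N$.
\end{lemma}

{\it Proof of Proposition \ref{exist} from the Lemmas:} Let $d$ be given and
take $d'$ from Lemma \ref{metric}. Distances in $M$ refer to $d'$ unless $d$ is
named. Surfaces are put in general position before they are intersected.

\vspace{0.4cm}
{\it Step 1. The grid and the tame curves.}
The open stars of the vertices in the barycentric subdivision of a fine
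triangulation form a locally finite cover
${\cal O}={\cal O}_0\cup\dots\cup{\cal O}_3$ of $M$. Its members have diameter
less than 1, and the members of each ${\cal O}_i$ are pairwise disjoint. Apply
Remark \ref{basic}(2) to a star-refinement of $\cal O$. For each unit square $D$
we then have a member $O(D)\in\cal O$ which contains $f(D_1)$ for every unit
square $D_1$ with $f(D_1)\cap f(D)\neq\emptyset$. In particular each
$3\times3$ block of unit squares has $f$-image of diameter less than 1. In $F$
we use the maximum norm $|\cdot|$, and regard different planes as infinitely far
apart.

Let $\Gamma$ be the union of the boundaries of the unit squares. The map $f$
embeds it as a closed set. By Lemma \ref{skeleton}, $M$ has a triangulation with
simplices of diameter less than 1 whose 1-skeleton $L$ misses $f(\Gamma)$. Since
$\Gamma$ is an ANR, there are an open neighborhood $Z\subset M-L$ of $f(\Gamma)$
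and a map $\rho:Z\to\Gamma$ with
\[
\rho f|_\Gamma={\rm id},\qquad d'(f\rho(z),z)<1 .
\]
We take $Z$ so small that $f\rho$ is homotopic in $M$ to the inclusion. Since
$f\rho$ factors through $F$, loops in $Z$ are null-homotopic in $M$. So $Z$ is
orientable.

In the interior of each unit square $D$ choose a concentric square $D'$. Take
these so large that $K=F-\bigcup\inte D'$ satisfies
\[
f(K)\subset Z,\qquad |\rho f(x)-x|<1/10\quad(x\in K).
\]
In each plane, and for $k\geq1$, put
\[
B_k=\{|x|=4k\},\qquad R_k=\{4(k-1)\leq|x|\leq4k\}.
\]
We omit the plane from the notation. Let $J$ range over all the curves $\bd D'$
and $B_k$. Their images are disjoint and form a locally finite family. Choose a
locally finite family of disjoint open neighborhoods $U_J\subset Z$ of these
images, so thin that:
\begin{enumerate}
\item[(a)] $\rho(U_J)$ lies within $1/10$ of $J$;
\item[(b)] each $U_{B_k}$ misses every $f(D')$;
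\item[(c)] if $U_{\bd D_1'}$ meets $f(D)$, then it lies in $O(D)$.
\end{enumerate}

Apply Proposition \ref{tame} in all the $U_J$ at once. We get a map $f'$, solid
tori $V_J\subset U_J$, and disjoint annuli $A_J=f'^{-1}(V_J)$ parallel to the
curves $J$, with $A_{\bd D'}\subset\inte D$. Put $M_0=M-\bigcup\inte V_J$.
Removing the interiors of the $A_J$ divides $F$ into pieces of two kinds. There
is a disc $D^*\subset D$ for each unit square $D$, and there is a compact
connected planar surface $K_k$ for each $R_k$. The map $f'$ sends these pieces
into $M_0$, and embeds the union of their boundaries in $\bd M_0$.

By (b) and (c) we have $f'(D^*)\subset O(D)$. Let $Z_k$ be the preimage under
$\rho$ of the open 2-neighborhood of $R_k$. We claim that $f'(K_k)\subset Z_k$.
A point $x\in K_k$ lies either in $K\cap R_k$ or in $f^{-1}(U_J)$ for some
$J\subset R_k$. In both cases $\rho f(x)$ is within $1/10$ of $R_k$. If
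$f'(x)\neq f(x)$, then these two points lie in a common $U_J$. By (a), either
$J\subset R_k$ or $J$ lies in a unit square meeting $R_k$. A second application
of (a) proves the claim.

The sets $Z_k$ form a locally finite family in $M$, because $f$ and $d'$ are
proper. Two distinct ones can meet only if they belong to the same plane and
have consecutive indices.

\vspace{0.4cm}
{\it Step 2. Disjoint small discs.}
By Dehn's lemma, $f'(\bd D^*)$ bounds a neat disc in $O(D)\cap M_0$. Each
$O\in\cal O$ equals $O(D)$ for only finitely many $D$. Make the corresponding
discs disjoint within $O$ by cutting each one off on its predecessors. Next, for
$i=1,2,3$ in turn, cut off all the discs belonging to ${\cal O}_i$ on the union
of those belonging to ${\cal O}_0,\dots,{\cal O}_{i-1}$. The four families then
have diameters less than $1$, $3$, $7$ and $15$. We obtain a locally finite
family of disjoint neat discs $E_D\subset M_0$ with
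\[
\bd E_D=f'(\bd D^*),\qquad \diam E_D<15 .
\]

\vspace{0.2cm}
{\it Step 3. An embedded surface in $Z$.}
By the {\em class} of a closed curve in $Z$ we mean the class of its
$\rho$-image in $H_1(\Gamma;\Z/2)$. The elements $[\bd D]$ form a basis of this
vector space. The boundary curves of $f'(A_J)$ are homotopic in $U_J$ to $f|_J$.
So the curves of $f'(\bd K_k)$ have the classes $[\bd D]$ for $D\subset R_k$,
$[B_k]$, and, if $k>1$, $[B_{k-1}]$. The only linear relation among these is
that their total sum is zero. Apply Lemma \ref{sw} in $Z_k\cap M_0$. The
subfamily which it provides must be the whole family. Thus $f'(\bd K_k)$ bounds
a neat compact connected planar surface $G_k\subset Z_k\cap M_0$.

Let $c$ be a circle of $G_k\cap G_{k+1}$. It separates both surfaces. Computed
in $G_k$, its class is a sum of basis elements belonging to squares inside
$B_k$. Computed in $G_{k+1}$, it is $0$ or $[B_k]$, plus a sum of basis elements
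belonging to squares in $R_{k+1}$. So there are only two possibilities. Either
the class is zero and $c$ bounds a disc in both surfaces, or the class is
$[B_k]$ and $c$ is parallel in both to the boundary curve on $\bd V_{B_k}$.

Consider the maximal discs bounded by circles of the first kind in the surfaces
of even index, and enlarge them slightly. Cut off the surfaces of odd index on
these discs. Only circles of the second kind remain. If now
$G_k\cap G_{k+1}=\emptyset$, join the two surfaces by the annulus
$f'(A_{B_k})$. Otherwise let $c$ be the circle of $G_k\cap G_{k+1}$ which is
farthest in $G_k$ from $\bd V_{B_k}$. Discard from each of the two surfaces the
annulus between $c$ and $\bd V_{B_k}$. The remaining parts meet exactly in $c$.
The annuli discarded for different $k$ are disjoint in each surface, so these
operations can all be performed together.

Finally add the annuli $f'(A_{\bd D'})$. The result is a polyhedral surface
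$G\subset Z$, closed as a subset of $M$, with $\bd G=\bigcup\bd E_D$. It has one
component for each plane. That component is a chain of compact planar surfaces,
each joined to the next along one circle. Hence a simple closed curve in
$\inte G$ cuts off a compact planar subsurface of $G$. Its class is the sum of
the $[\bd D]$ over the curves $\bd E_D$ in that subsurface. In particular,
\begin{equation}\label{disc}
\mbox{a simple closed curve of class zero in $\inte G$ bounds a disc in $G$.}
\end{equation}

\vspace{0.2cm}
{\it Step 4. A parametrization of $G$.}
The loop $\rho|_{\bd E_D}$ lies in the $1/5$-neighborhood of $\bd D$ in $\Gamma$,
and is homotopic there to a homeomorphism onto $\bd D$. Use these homotopies to
modify $\rho|_G$ in thin collars of the boundary curves. We get a map
$\sigma:G\to\Gamma$ which sends each $\bd E_D$ homeomorphically onto $\bd D$ and
satisfies $d'(f\sigma(z),z)<2$. We may assume that $\sigma$ is transverse to the
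midpoint $m_e$ of every edge $e$ of $\Gamma$. Then $\sigma^{-1}(m_e)$ is a
compact 1-manifold with exactly two boundary points. So it contains exactly one
arc $a_e$. This arc joins the curves $\bd E_D$ of the two squares adjacent to
$e$.

Let $\Lambda\subset K$ be the union of $\bd K$ and of the segments which cross
the edges $e$ perpendicularly at $m_e$ and end on $\bd K$. The components of
$K-\Lambda$ are open discs, one around each vertex of $\Gamma$. Each has
$f$-image of diameter less than 1.

The map $\sigma$ identifies the two sides of $a_e$ with the two sides of $m_e$
in $e$. It also matches the cyclic orders on $\bd E_D$ and $\bd D$. So there is
a homeomorphism $h$ from a regular neighborhood of $\Lambda$ in $K$ to a regular
neighborhood of $\bd G\cup\bigcup a_e$ in $G$, which takes $\bd D'$ to $\bd E_D$
and the segment through $m_e$ to $a_e$. Each frontier circle of the latter
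neighborhood is homotopic to a loop which $\sigma$ sends into the four
half-edges at a vertex. By (\ref{disc}) it bounds a disc in $G$. This disc
misses $\bd G$, so it lies on the side away from the neighborhood. Hence $h$
extends to a homeomorphism $h:K\to G$.

For $x\in\Lambda$ the points $x$ and $\sigma h(x)$ lie in a common unit square.
Therefore
\begin{equation}\label{near}
d'(h(x),f(x))<3\qquad(x\in\Lambda).
\end{equation}

\vspace{0.2cm}
{\it Step 5. Joining $G$ to the discs.}
Apart from $\bd G$, the intersection of $G$ with $\bigcup E_D$ is a locally
finite family of disjoint circles. Consider those which bound discs in $G$. Each
such disc lies in a maximal one, since an infinite increasing sequence of them
would exhaust a component of $G$, and every component has boundary. Cut off
$\bigcup E_D$ on the maximal discs, slightly enlarged. We obtain a locally
finite family of disjoint discs
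\[
E'_D\subset E_D\cup Z,\qquad \bd E'_D=\bd E_D .
\]
Every circle of $E'_D\cap\inte G$ lies in $E_D$ and bounds no disc in $G$.

Write such a circle as $h(c)$, where $c\subset K$. Then $c$ meets $\Lambda$, so
for every $x\in c$ there is $y\in c\cap\Lambda$ with $d'(f(x),f(y))\leq1$. From
(\ref{near}) and $\diam h(c)<15$ we get
\begin{equation}\label{curve}
\diam f(c)\leq23,\qquad d'(h(x),f(x))<19\quad(x\in c).
\end{equation}
These estimates also hold for the curves $c=\bd D'$, which we add to the family.
By Lemma \ref{metric}, each curve of the family bounds a disc $Q\subset F$ with
$\diam_df(Q)\leq1/10$. Any two such discs are nested or disjoint. The discs
containing a given one all lie in one compactum, so each is contained in a
maximal one. Let $F_0\subset K$ be the complement in $F$ of the interiors of the
maximal discs.

The surface $h(F_0)$ meets $\bigcup E'_D$ exactly in its boundary. Apply Lemma
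\ref{cap} with $\Delta=\bigcup E'_D$. The boundary circles left over are curves
$\bd E_D$, and we fill each of them with $E'_D$ itself. This gives a proper
embedding $h_1:F\to M$ with polyhedral image. On $F_0$ it is within distance 1
of $h$. It sends each maximal disc $Q$ as close as we wish to the disc $E'_D$
containing $h(\bd Q)$. We may therefore assume that every point of $h_1(Q)-Z$ is
within distance 1 of $E_D$.

We check Definition \ref{rough} for $h_1$ and $d$. Suppose that $h_1(x)\in L$.
Then $h_1(x)\notin Z$, so $x$ lies in a maximal disc $Q$. For $y\in\bd Q$,
estimate (\ref{curve}) gives $d'(h_1(x),f(y))<1+15+19$. Hence
\[
d(h_1(x),f(x))<35/100+1/10<1 ,
\]
which is condition (1). By (\ref{near}) and (\ref{curve}), the set where
$d(h_1,f)>1$ misses $\Lambda\cap F_0$ and $\bd F_0$. So each of its components
lies in a maximal disc $Q$ or in a component of $K-\Lambda$. This gives
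condition (2). $\Box$

\section{Proof of Proposition \ref{finger}}
Given $d$, take $d'$ from Lemma \ref{metric}, and let $h$ be a rough
approximation for $d'$. Condition (1) of Definition \ref{rough} survives a small
move of the triangulation, so we may assume that the triangulation is transverse
to $h(F)$. Put
\[
\Theta=\{x\in F: d'(h(x),f(x))\leq1\}.
\]
This set contains the preimage under $h$ of the 1-skeleton.

\begin{lemma}\label{piece}
Let $Y\subset F$ be a connected set which meets $\Theta$, and suppose that
$h(Y)$ lies in a simplex. Then $\diam_{d'}f(Y)\leq5$, and $d'(h(x),f(x))\leq3$
for all $x\in Y$.
\end{lemma}
{\it Proof:} If $x\in Y-\Theta$, then $Y$ contains a frontier point $y$ of the
component of $F-\Theta$ containing $x$. We have $y\in\Theta$ and
$d'(f(x),f(y))\leq1$. So all of $f(Y)$ is within distance 2 of the simplex,
whose diameter is less than 1. $\Box$

\vspace{0.3cm}
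The preimage under $h$ of a 2-simplex consists of arcs with ends in $\Theta$,
and of circles mapped into the open simplex. These circles, taken over all
2-simplices, are disjoint and form a locally finite family. Each of them has
$f$-image of $d'$-diameter at most 5. This follows from Lemma \ref{piece} if the
circle meets $\Theta$, and from Definition \ref{rough}(2) if it does not. So
each bounds a disc $Q$ with $\diam_df(Q)\leq1/10$. As in Step 5, each of these
discs lies in a maximal one, and the maximal ones are disjoint and locally
finite. Let $F_0$ be the complement of their interiors. It meets each plane in a
connected noncompact surface.

We claim that $d'(h,f)\leq3$ on $F_0$. In $\inte F_0$ the preimage of the
2-skeleton is a locally finite graph, each edge of which has its ends in
$\Theta$. Let $Y$ be the closure of a component of the complement of this graph
in $F_0$. Then $h(Y)$ lies in a 3-simplex, so $Y$ is compact. It is therefore not
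a component of $F_0$, and so it contains an edge of the graph. Thus $Y$ meets
$\Theta$, and Lemma \ref{piece} applies. The sets $Y$ cover $F_0$, which proves
the claim.

Shrink the 2-simplices slightly so that they become disjoint but still contain
the images of the circles in their interiors. Apply Lemma \ref{cap} to these
discs and to $h(F_0)$. We obtain an embedding $h':F\to M$ which is within
$d'$-distance 1 of $h$ on $F_0$, and which sends each maximal disc $Q$ within
$d'$-distance 1 of the 2-simplex containing $h(\bd Q)$. On $F_0$ we have
$d(h',f)\leq4/100$. For $x\in Q$ and $y\in\bd Q$ we have
\begin{align*}
d(h'(x),f(x))&\leq d(h'(x),h(y))+d(h(y),f(y))+d(f(y),f(x))\\
&\leq\frac{2}{100}+\frac{3}{100}+\frac1{10}<1 .
\end{align*}
So $h'$ is the required embedding. $\Box$

\end{document}
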